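\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newenvironment{subproof}{\par\noindent{\it Proof of claim}.\ }{\hfill$\lozenge$\par\medskip}

\title{Highly connected bipartitions of tournaments from linear connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, K\"uhn and Osthus proved that every $10^9k^6\log(2k)$-strong tournament has a bipartition in which both parts, as well as the bipartite subdigraph between them, are $k$-strong. They left open the order of magnitude of the connectivity that is needed. We show that it is linear: $10^6k$ is sufficient and $3k-1$ is not.

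More generally, let $F$ be a graph with $t$ vertices, none of them isolated, and $m$ edges, loops being allowed. We look for a partition of a tournament into $t$ classes in which every edge of $F$ yields a $k$-strong subdigraph and every vertex has $k$ in-neighbours and $k$ out-neighbours in each class. We prove that the least connectivity guaranteeing such a partition is $\Theta(km+t\log t)$, with absolute constants. Consequently, connectivity $\Theta(kt^2)$ is necessary and sufficient to make all $t$ classes and all pairs of classes $k$-strong. The results extend to semicomplete digraphs.

\smallskip
\noindent{\bf Keywords:} Tournament; semicomplete digraph; strong connectivity; spanning bipartite subdigraph; vertex partition.
\end{abstract}

\section{Introduction}

A maximum cut of a graph contains at least half of the edges of every other cut. Bang-Jensen, Havet, Kriesell and Yeo extended this classical fact to any number of colours. Here $\lambda(G)$ is the edge-connectivity of $G$.

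\begin{theorem}[Bang-Jensen et al.~\cite{BHKY}]\label{thm:edge}
For $2\le t\le |V(G)|$, a graph $G$ has a spanning $t$-partite subgraph with edge-connectivity at least $\frac{t-1}{t}\lambda(G)$.
\end{theorem}

Much less is known about vertex-connectivity. Thomassen~\cite{Th89} conjectured that, for every $k$, sufficiently high connectivity forces a spanning bipartite $k$-connected subgraph. The available bounds~\cite{DF,GHZ,Yu} depend on the number $n$ of vertices. Christoph, Hunter and Sudakov~\cite{CHS} showed that a constant fraction of the connectivity can be kept when the connectivity is much larger than $\log n$.

\medskip

In digraphs, high arc-connectivity does not even force a spanning strong bipartite subdigraph~\cite{BBHY}. Tournaments behave better. It is shown in~\cite{BHKY} that all strong tournaments of order at least $6$ have such a subdigraph. For higher connectivity there is the following result, in which $T\langle V_i\rangle$ is the subtournament induced by $V_i$ and $T[V_1,V_2]$ consists of the arcs between $V_1$ and $V_2$.

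\begin{theorem}[Kim, K\"uhn and Osthus~\cite{KKO}]\label{thm:KKO}
Every $10^9k^6\log(2k)$-strong tournament $T$ has a bipartition $(V_1,V_2)$ such that $T\langle V_1\rangle$, $T\langle V_2\rangle$ and $T[V_1,V_2]$ are $k$-strong.
\end{theorem}

No assumption on the arc-connectivity can replace the hypothesis, even for $k=1$~\cite{BHKY}. The following was left open in~\cite{KKO}.

\begin{problem}\label{prob:KKO}
What is the order of magnitude of the least connectivity for which the conclusion of Theorem~\ref{thm:KKO} holds?
\end{problem}

Without the condition on $T[V_1,V_2]$ the answer is known. K\"uhn, Osthus and Townsend~\cite{KOT} proved that connectivity polynomial in $k$ and $t$ gives a partition into $t$ subtournaments that are $k$-strong. Kang and Kim~\cite{KK} made the dependence on $t$ linear, and Gir\~ao and Letzter~\cite{GL} obtained the optimal order $O(kt)$. These theorems say nothing about the arcs between the classes, and we know of no earlier improvement of the bound in Theorem~\ref{thm:KKO}. We solve Problem~\ref{prob:KKO}.

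\begin{theorem}\label{thm:two}
Every $10^6k$-strong tournament $T$ has a bipartition $(V_1,V_2)$ such that $T\langle V_1\rangle$, $T\langle V_2\rangle$ and $T[V_1,V_2]$ are $k$-strong. For every $k\geq 1$, there are infinitely many $(3k-1)$-strong tournaments with no such bipartition.
\end{theorem}

So in tournaments a spanning bipartite subdigraph can keep a constant fraction of the vertex-connectivity, whatever the number of vertices.

\medskip

The proof works for any number of classes. A {\bf pattern} is a graph $F$ on $[t]=\{1,\dots,t\}$, with loops allowed but without multiple edges, in which every vertex is incident with an edge. We write $T[V_i,V_i]$ for $T\langle V_i\rangle$. A {\bf $(k,F)$-partition} of $T$ is a partition $(V_1,\dots,V_t)$ of $V(T)$ such that
\begin{itemize}
\item[(a)] every vertex has at least $k$ out-neighbours and at least $k$ in-neighbours in each class $V_i$, and
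\item[(b)] $T[V_i,V_j]$ is $k$-strong for every edge $ij$ of $F$.
\end{itemize}
The {\bf complete pattern} has all possible edges and loops. For this pattern, (a) follows from (b).

\begin{theorem}\label{thm:pattern}
Let $F$ be a pattern with $t$ vertices and $m$ edges. Every tournament with connectivity at least $10^6(km+t\ln t)$ has a $(k,F)$-partition. For all $k$ and $F$, this is best possible up to an absolute constant factor.
\end{theorem}

Our proof has some resemblance to the way tournaments are treated in~\cite[Section~5]{BHKY}. There, a cycle carrying the connectivity is coloured alternately, and a remaining vertex is inserted by means of an in-neighbour and an out-neighbour of the same colour. We alternately colour $km$ disjoint paths, $k$ for each edge of $F$, and colour the other vertices at random. The difficulty is that the paths may be arbitrarily long and may contain whole neighbourhoods.

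In Section~\ref{sec:paths}, we choose paths for which this does no harm. Joining vertices of small out-degree to vertices of small in-degree by shortest paths is an idea from~\cite{KKO,KLOP,KOT}, and Gir\~ao and Letzter~\cite{GL} combine it with random partitions. Those proofs attach almost dominating transitive subtournaments to the ends of the paths. In Section~\ref{sec:colour}, we show by a counting argument that one extra arc at each end is enough, and that it also removes the parity obstruction in the bipartite subdigraphs. This gives the upper bounds. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:final} contains some consequences and open questions.

\section{Terminology and preliminaries}

We follow~\cite{BG} for standard notation. All paths are directed, and disjoint paths are vertex-disjoint. A vertex $u$ {\bf dominates} a vertex $v$ if $uv$ is an arc, and it dominates a set if it dominates every vertex of that set. The set of out-neighbours of $v$ is $N^+(v)$. The {\bf converse} of a digraph is obtained by reversing all arcs. The {\bf distance} from a set $A$ to a vertex $v$ is the least length of a path from a vertex of $A$ to $v$.

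A digraph $D$ is {\bf $k$-strong} if it has more than $k$ vertices and remains strong after the deletion of any fewer than $k$ vertices. Its {\bf connectivity} is the largest such $k$. Adding a new vertex with at least $k$ in-neighbours and at least $k$ out-neighbours to a $k$-strong digraph gives a $k$-strong digraph. By Menger's theorem, if $A$ and $B$ are sets of at least $k$ vertices in a $k$-strong digraph, then there are $k$ disjoint paths from $A$ to $B$.

A tournament on $q$ vertices has a vertex of out-degree at least $(q-1)/2$. Applied to subtournaments, this gives the following.

\begin{proposition}\label{prop:easy}
Let $T$ be a tournament.
\begin{itemize}
\item[(i)] For every positive integer $s$, fewer than $2s$ vertices of $T$ have out-degree less than $s$.
\item[(ii)] The vertices of $T$ can be listed as $e_1,e_2,\dots$ so that each $e_i$ dominates at least $(i-1)/2$ of $e_1,\dots,e_{i-1}$.
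\end{itemize}
\end{proposition}

We use Chernoff's bounds in the following form, see e.g.~\cite[Chapter~4]{MU}.

\begin{theorem}\label{thm:chernoff}
Let $Z$ be a binomial random variable and let $0<\varepsilon<1$. If $\mathbb{E}Z=\mu$, then $\mathbb{P}(Z\le(1-\varepsilon)\mu)\le e^{-\varepsilon^2\mu/2}$. If $\mathbb{E}Z\le\mu$, then $\mathbb{P}(Z\ge(1+\varepsilon)\mu)\le e^{-\varepsilon^2\mu/3}$.
\end{theorem}

The next lemma is a standard rounding argument in the spirit of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{lem:half}
Let $Q_1,\dots,Q_N$ and $A_1,\dots,A_q$ be finite sets. There is a set $I\subseteq[N]$ with $|I|\ge N/2-q$ such that $\bigcup_{h\in I}Q_h$ contains at most half of the elements of each $A_j$, provided that $Q_1,\dots,Q_N$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Consider the polytope of all $z\in[0,1]^N$ satisfying
\[
\sum_{h=1}^N|Q_h\cap A_j|\,z_h\le |A_j|/2\qquad\text{for all }j\in[q].
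\]
It contains $(\frac12,\dots,\frac12)$, so it has a vertex $z$ with $\sum_h z_h\ge N/2$. At least $N$ of the defining inequalities are tight at $z$, and hence at most $q$ coordinates of $z$ lie strictly between $0$ and $1$. Take $I=\{h: z_h=1\}$.
\end{proof}

\section{Disjoint paths that leave many neighbours free}\label{sec:paths}

Let $T$ be a tournament, let $R\subseteq V(T)$, let $\mathcal Q$ be a family of disjoint paths in $T-R$, and let $L$ be a positive integer. A set $X\subseteq V(T)\setminus R$ is an {\bf out-anchor} for $(R,\mathcal Q,L)$ if there exist an integer $d\ge2200L$, a set $R_1\subseteq R$, a linear ordering of $V(T)$, and a family $\mathcal Z$ of vertex sets with the following properties.
\begin{itemize}
\item[(A1)] Every vertex of $X$ has out-degree at most $d$.
\item[(A2)] Every vertex at distance at most $2$ from $R_1$ in $T\langle R\rangle$ has at least $d-234L$ out-neighbours in $R$.
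\item[(A3)] The family $\mathcal Z$ has at most $163L$ members. Each of them has size $L$ and is disjoint from the paths of $\mathcal Q$.
\item[(A4)] Every vertex $v\notin R_1$ dominates a member of $\mathcal Z$ all of whose vertices precede $v$.
\end{itemize}
An {\bf in-anchor} is an out-anchor in the converse of $T$.

After a random colouring, (A3) and (A4) will lead every vertex to $R_1$, and (A1) and (A2) will lead from $R_1$ to $X$.

\begin{lemma}\label{lem:paths}
Let $L$ and $p$ be positive integers with $5p\le L$, and let $T$ be a $2200L$-strong tournament. There are disjoint sets $X,Y,R\subseteq V(T)$ with $|X|=|Y|=72L$ and a family $\mathcal Q$ of $p$ disjoint paths in $T-R$ such that
\begin{itemize}
\item[(i)] every path of $\mathcal Q$ has its first two vertices in $X$ and its last two vertices in $Y$, and
\item[(ii)] $X$ is an out-anchor and $Y$ is an in-anchor for $(R,\mathcal Q,L)$.
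\end{itemize}
\end{lemma}

\begin{proof}
Set $N=18L$. Let $X$ consist of $4N$ vertices of smallest out-degree. Among the other vertices, let $Y$ consist of $4N$ vertices whose in-degree in $T$ is smallest. Split $X$ into $2N$ disjoint arcs $x'x$, and let $X_0$ be the set of their heads. Split $Y$ into $2N$ disjoint arcs $yy'$, and let $Y_0$ be the set of their tails.

The tournament $T-(X\setminus X_0)-(Y\setminus Y_0)$ is $N$-strong, so it has $N$ disjoint paths $P_1,\dots,P_N$ from $X_0$ to $Y_0$. Choose them, together with their end-vertices, so that their total number of vertices is minimum. Then $P_h$ meets $X\cup Y$ only in its first vertex $x$ and its last vertex $y$. Let $Q_h$ be the path $x'P_hy'$. The paths $Q_1,\dots,Q_N$ are disjoint and satisfy (i). Put
\[
R=V(T)\setminus\Big(X\cup Y\cup\bigcup_{h=1}^N V(P_h)\Big).
\]
No vertex of $R$ has smaller out-degree than a vertex of $X$, or smaller in-degree than a vertex of $Y$. This is all we use about the choice of $X$ and $Y$. So the rest of the argument is symmetric under taking the converse and exchanging $X$ with $Y$, and we describe it for $X$.

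Let $d$ be the largest out-degree of a vertex of $X$. Then $d\ge2200L$ and (A1) holds. Let $X^*$ be the set of the $N$ vertices of $X_0$ that lie on no $P_h$, and let $R_1$ be the set of vertices of $R$ with an in-neighbour in $X^*$.

\begin{claim}\label{cl:short}
Let $v_0v_1\dots v_j$ be a path with $j\ge0$, $v_0\in X^*$ and $v_1,\dots,v_j\in R$. For every $h\in[N]$, the out-neighbours of $v_j$ on $P_h$ are among the first $j+2$ vertices of $P_h$.
\end{claim}
\begin{subproof}
Suppose that an out-neighbour $w$ of $v_j$ is preceded by at least $j+2$ vertices on $P_h$. Replace the part of $P_h$ before $w$ by $v_0\dots v_j$. This gives $N$ disjoint paths from $X_0$ to $Y_0$ with fewer vertices in total, a contradiction.
\end{subproof}

A vertex at distance at most $2$ from $R_1$ in $T\langle R\rangle$ is the end of a path as in Claim~\ref{cl:short} with $j\le3$. It has at least $d$ out-neighbours, of which at most $5N$ lie on the paths $P_h$ and at most $8N$ lie in $X\cup Y$. As $13N=234L$, this proves (A2).

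Let $E$ consist of $X\cup Y$ and the second vertices of $P_1,\dots,P_N$. Then $|E|\le9N=162L$. A vertex outside $E\cup R_1$ is either in $R\setminus R_1$, or on some $P_h$ after its second vertex. In both cases it has no in-neighbour in $X^*$, by the definition of $R_1$ or by Claim~\ref{cl:short} with $j=0$. Hence
\begin{equation}\label{eq:dom}
\text{every vertex outside $E\cup R_1$ dominates $X^*$.}
\end{equation}

List $E\setminus X^*$ as $e_1,e_2,\dots$ according to Proposition~\ref{prop:easy}~(ii). Order $V(T)$ by taking first $R_1$, then $X^*$, then $V(T)\setminus(E\cup R_1)$, and finally $e_1,e_2,\dots$. For $i\in[4L]$, let $A_i=N^+(e_i)\setminus E$. Note that $|A_i|\ge2200L-162L\ge2L$.

The same construction for $Y$ in the converse of $T$ gives sets $A_{4L+1},\dots,A_{8L}$. Apply Lemma~\ref{lem:half} to the vertex sets of $Q_1,\dots,Q_N$ and to all of $A_1,\dots,A_{8L}$. As $N/2-8L=L\ge p$, we obtain a family $\mathcal Q$ of $p$ of the paths $Q_h$ that together contain at most half of each $A_i$. Call a vertex {\bf free} if it lies on no path of $\mathcal Q$. All vertices of $R\cup X^*$ are free.

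It remains to choose, for each $v\notin R_1$, a set of $L$ free out-neighbours that precede $v$.
\begin{itemize}
\item If $v\in X^*$, then by Claim~\ref{cl:short} it has at least $2200L-2N-8N\ge L$ out-neighbours in $R$. They lie in $R_1$, and we take $L$ of them.
\item If $v\notin E\cup R_1$, then by~\eqref{eq:dom} we may take $L$ vertices of $X^*$. We use the same set for all such $v$.
\item If $v=e_i$ with $i\le4L$, then we take $L$ free vertices of $A_i$. They precede $v$ because they are not in $E$.
\item If $v=e_i$ with $i>4L$, then $v$ dominates at least $2L$ of $e_1,\dots,e_{i-1}$. Each path of $\mathcal Q$ has at most five vertices in $E$, so at least $2L-5p\ge L$ of these out-neighbours are free. We take $L$ of them.
\end{itemize}
The family $\mathcal Z$ of the chosen sets has at most $|E|+1\le163L$ members, so (A3) and (A4) hold.
\end{proof}

\section{Partitions with highly connected classes and pairs}\label{sec:colour}

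The upper bounds in Theorems~\ref{thm:two} and~\ref{thm:pattern} both follow from the next result.

\begin{theorem}\label{thm:main}
Let $F$ be a pattern with $t$ vertices and $m$ edges, and let $k$ and $L$ be positive integers with
\[
L\ge\max\{5km,\ 200kt,\ 32t\ln t\}.
\]
Then every $2200L$-strong tournament $T$ has a $(k,F)$-partition.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:paths} with $p=km$. Let $d$, $R_1$, $\mathcal Z$ and an ordering of $V(T)$ witness that $X$ is an out-anchor.

Distribute the paths of $\mathcal Q$ among the edges of $F$, giving $k$ paths to each edge. Colour the vertices of each path given to $ij$ alternately with $i$ and $j$. For a loop $ii$, they all receive colour $i$. Colour every other vertex of $T$ independently and uniformly at random from $[t]$. Let $V_i$ be the set of vertices of colour $i$.

\begin{claim}\label{cl:random}
With probability more than $1/2$, the following statements and their counterparts for the in-anchor $Y$ in the converse of $T$ all hold.
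\begin{itemize}
\item[(C1)] Every member of $\mathcal Z$ contains at least $k$ vertices of each colour.
\item[(C2)] Every vertex of $X$ has at most $1.1d/t$ out-neighbours of each colour in $R$.
\item[(C3)] If a vertex of $R$ has $s\ge1900L$ out-neighbours in $R$, then at least $0.9s/t$ of them have each colour.
\end{itemize}
\end{claim}
\begin{subproof}
Put $\mu=L/t$, so that $\mu\ge200k$ and $t^2\le e^{\mu/16}$. The vertices of $R$ and of the members of $\mathcal Z$ are coloured at random, so Theorem~\ref{thm:chernoff} applies. Each estimate below covers both $T$ and its converse.

For (C1) there are at most $326L$ sets and $t$ colours. Since $k\le\mu/2$, the probability of failure is at most $326t^2\mu e^{-\mu/8}$.

For (C2) there are $144L$ vertices and $t$ colours. Each pair fails with probability at most $e^{-2200L/(300t)}\le e^{-7\mu}$, which gives at most $144t^2\mu e^{-7\mu}$ in total.

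For (C3), group the vertices according to the integer $h\ge1900$ with $hL\le s<(h+1)L$. By Proposition~\ref{prop:easy}~(i) applied to $T\langle R\rangle$, the group with index $h$ has fewer than $2(h+1)L$ vertices. So the probability of failure is at most
\[
2t\sum_{h\ge1900}2(h+1)L\,e^{-h\mu/200}
\le4t^2\mu e^{-\mu}\sum_{h\ge1900}(h+1)e^{200-h}
\le4t^2\mu e^{-\mu}.
\]

The three bounds add up to at most $474t^2\mu e^{-\mu/8}\le474\mu e^{-\mu/16}$. This is less than $1/2$ for all $\mu\ge200$.
\end{subproof}

Fix a colouring as in Claim~\ref{cl:random}. Let $v$ be at distance at most $2$ from $R_1$ in $T\langle R\rangle$. Since $d-234L\ge1900L$, it follows from (A2) and (C3) that, for every colour $i$,
\begin{equation}\label{eq:deg}
|N^+(v)\cap R\cap V_i|\ \ge\ \frac{0.9(d-234L)}{t}\ \ge\ \frac{0.8d}{t}+k.
\end{equation}
The last inequality uses $0.1d\ge220L$ and $kt\le L$.

Every vertex has at least $k$ out-neighbours of each colour. This follows from~\eqref{eq:deg} for the vertices of $R_1$, and from (A4) and (C1) for the others. The same holds for in-neighbours by symmetry, so condition (a) is satisfied.

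\medskip

For condition (b), let $ij$ be an edge of $F$ and put $H=T[V_i,V_j]$. The argument allows $i=j$. As $H$ contains $k$ paths of $\mathcal Q$, it has more than $k$ vertices. Suppose that $H-S$ is not strong for some set $S$ of fewer than $k$ vertices. Then $V(H)\setminus S$ has a partition into non-empty sets $U$ and $W$ such that no arc of $H$ goes from $U$ to $W$.

\begin{claim}\label{cl:closed}
The set $U$ contains $(X\cap V_i)\setminus S$ or $(X\cap V_j)\setminus S$.
\end{claim}
\begin{subproof}
Let $u$ be the first vertex of $U$ in the ordering, say $u\in V_i$. If $u\notin R_1$, then by (A4) and (C1) it dominates $k$ earlier vertices of $V_j$. One of them is outside $S$ and hence in $U$, contrary to the choice of $u$. Thus $u\in R_1$.

Put $U_i=U\cap R\cap V_i$ and $U_j=U\cap R\cap V_j$. Let $B=N^+(u)\cap U_j$. Every out-neighbour of $u$ in $(R\cap V_j)\setminus S$ belongs to $B$, so $|B|\ge0.8d/t$ by~\eqref{eq:deg}. Choose $v\in B$ and let $B'=N^+(v)\cap U_i$. In the same way, $|B'|\ge0.8d/t$. All vertices of $B\cup B'$ are at distance at most $2$ from $R_1$ in $T\langle R\rangle$. By~\eqref{eq:deg} again, each vertex of $B$ dominates at least $0.8d/t$ vertices of $U_i$, and each vertex of $B'$ dominates at least $0.8d/t$ vertices of $U_j$.

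Suppose that both $U_i$ and $U_j$ have size at most $1.1d/t$. Then each vertex of $B$ fails to dominate at most $0.3d/t\le\frac38|B'|$ vertices of $B'$. Likewise, each vertex of $B'$ fails to dominate at most $\frac38|B|$ vertices of $B$. Since $\frac38+\frac38<1$, there is a pair $(w,w')\in B\times B'$ for which both $ww'$ and $w'w$ are arcs. This is impossible in a tournament.

So one of the two sets has size greater than $1.1d/t$. Suppose it is $U_j$, and let $x\in(X\cap V_i)\setminus S$. By (C2), some $w\in U_j$ is not an out-neighbour of $x$. We have $w\ne x$ because $w\in R$. Hence $wx$ is an arc of $H$, and $x\in U$. If instead $U_i$ is the large set, the same argument gives $(X\cap V_j)\setminus S\subseteq U$.
\end{subproof}

By symmetry, $W$ contains $(Y\cap V_i)\setminus S$ or $(Y\cap V_j)\setminus S$. One of the $k$ paths given to $ij$ avoids $S$, and it is a path of $H-S$. Its first two vertices lie in $X$ and carry the colours $i$ and $j$, so one of them is in $U$. Similarly, one of its last two vertices is in $W$. As $X$ and $Y$ are disjoint, the vertex in $U$ comes first. The path therefore contains an arc from $U$ to $W$, a contradiction.
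\end{proof}

For the upper bound in Theorem~\ref{thm:two}, take the complete pattern with $t=2$ and $m=3$, and let $L=400k$. Then $2200L=880000k$.

For the upper bound in Theorem~\ref{thm:pattern}, take $L=400km+\lceil32t\ln t\rceil$. This is admissible because $t\le2m$, and $2200L\le10^6(km+t\ln t)$.

\section{Highly connected tournaments with no such partition}\label{sec:lower}

We show that each of the terms $km$ and $t\ln t$ is needed.

\begin{proposition}\label{prop:km}
Let $F$ be a pattern with $m$ edges and let $k\ge1$. There are infinitely many $(km-1)$-strong tournaments with no $(k,F)$-partition.
\end{proposition}

\begin{proof}
Take two $km$-strong tournaments on disjoint sets $A$ and $B$, each of size at least $3km$. They can be arbitrarily large, since a regular tournament of order $n\geq 3$ is $\lceil n/3\rceil$-strong~\cite{Th80}. Add a matching $M$ of $km-1$ arcs from $A$ to $B$, and direct all other arcs between the two sets from $B$ to $A$. Call the resulting tournament $T$. After the deletion of fewer than $km-1$ vertices, both sides are still strong and there are still arcs between them in both directions. So $T$ is $(km-1)$-strong.

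Suppose that $(V_1,\dots,V_t)$ is a $(k,F)$-partition of $T$. A vertex of $A$ not covered by $M$ has all its out-neighbours in $A$, so by (a) every class has at least $k$ vertices in $A$. Similarly, every class has at least $k$ vertices in $B$. For every edge $ij$ of $F$, the digraph $T[V_i,V_j]$ must then contain at least $k$ arcs of $M$. Otherwise, deleting their tails would leave vertices in both $A$ and $B$ but no arc from $A$ to $B$. An arc belongs to $T[V_i,V_j]$ for at most one edge $ij$, so $|M|\ge km$, a contradiction.
\end{proof}

The case $m=3$ completes the proof of Theorem~\ref{thm:two}. The second construction uses the argument of Erd\H{o}s~\cite{Er} on domination in random tournaments.

\begin{proposition}\label{prop:tlogt}
For every sufficiently large $t$, there is a tournament with connectivity at least $\frac1{11}t\log_2t$ in which no partition into $t$ classes satisfies (a), even for $k=1$.
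\end{proposition}

\begin{proof}
Let $n=\lfloor\frac12t\log_2t\rfloor$ and $s=\lfloor\frac12\log_2t\rfloor$, and let $T$ be a uniformly random tournament on $n$ vertices. By Theorem~\ref{thm:chernoff}, with probability tending to $1$ there are at least $n/5$ paths of length $2$ from $u$ to $v$ for all distinct $u,v$. In that case $T$ has connectivity at least $n/5$.

The probability that some set of $s$ vertices is dominated by no vertex is at most
\[
n^s(1-2^{-s})^{n-s}\le n^s e^{-(n-s)/\sqrt t},
\]
which tends to $0$. So we may fix $T$ with connectivity at least $n/5$ in which every set of at most $s$ vertices is dominated by some vertex. Every partition into $t$ classes has a class of size at most $s$, and a vertex dominating this class has no in-neighbour in it.
\end{proof}

For bounded $t$, the term $t\ln t$ is at most a constant times $km$. Hence Propositions~\ref{prop:km} and~\ref{prop:tlogt} complete the proof of Theorem~\ref{thm:pattern}.

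Let $f(k,t)$ be the least integer such that every $f(k,t)$-strong tournament $T$ has a partition $(V_1,\dots,V_t)$ in which all the digraphs $T\langle V_i\rangle$ and $T[V_i,V_j]$ are $k$-strong. Applying Proposition~\ref{prop:km}, and Theorem~\ref{thm:main} with $L=100kt^2$, to the complete pattern gives the order of $f$ in both variables.

\begin{corollary}\label{cor:complete}
For all $k\ge1$ and $t\ge2$, we have $k\binom{t+1}{2}\le f(k,t)\le220000\,kt^2$.
\end{corollary}

\section{Final remarks and open questions}\label{sec:final}

\subsection{Prescribed sizes}

Condition (a) allows us to move vertices into a class, so we can control the sizes of the parts. For $q=2$, the next result gives a bipartition into parts whose sizes differ by at most one.

\begin{corollary}
Let $q\ge2$ be an integer and let $T$ be a tournament of order $n$ with connectivity at least $5\cdot10^6q(k+\ln q)$. For all integers $n_1,n_2\ge\lfloor n/q\rfloor$ with $n_1+n_2=n$, there is a bipartition $(V_1,V_2)$ with $|V_1|=n_1$ and $|V_2|=n_2$ such that $T\langle V_1\rangle$, $T\langle V_2\rangle$ and $T[V_1,V_2]$ are $k$-strong.
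\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pattern} to the disjoint union of $q$ complete patterns on two vertices, for which $t=2q$ and $m=3q$. For one of the copies, the two classes have at most $\lfloor n/q\rfloor$ vertices in total. Add all other vertices to these two classes so as to obtain the required sizes. Each added vertex has $k$ in-neighbours and $k$ out-neighbours in both original classes, so the three digraphs remain $k$-strong.
\end{proof}

\subsection{Semicomplete digraphs}

Claim~\ref{cl:closed} uses the absence of $2$-cycles. However, Guo~\cite{Guo} proved that, for $r\ge2$, every $(3r-2)$-strong semicomplete digraph has a spanning $r$-strong tournament. Conditions (a) and (b) are preserved when arcs are added, so we obtain the following.

\begin{corollary}
Let $F$ be a pattern with $t$ vertices and $m$ edges. Every semicomplete digraph with connectivity at least $3\cdot10^6(km+t\ln t)$ has a $(k,F)$-partition.
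\end{corollary}

Our argument relies on any two vertices being adjacent, and it gives nothing for Thomassen's conjecture on graphs. A natural next class to consider is the following.

\begin{question}
Is there, for every $\alpha$, a constant $c_\alpha$ such that every $c_\alpha k$-strong digraph with independence number at most $\alpha$ has a spanning $k$-strong bipartite subdigraph?
\end{question}

\subsection{The constants}

We have not optimized the constants, and a large gap remains in Corollary~\ref{cor:complete}. For large $t$, the degree conditions call for connectivity of order only $kt+t\log t$, so the obstruction of Proposition~\ref{prop:km} may be the dominant one.

\begin{question}
Is $f(k,t)=(1+o(1))k\binom{t+1}{2}$ as $t\to\infty$? Is $f(k,2)=(3+o(1))k$ as $k\to\infty$?
\end{question}

\end{document}
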